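# Navigability of double clustering graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Sandberg's double clustering graph, individuals from a space of interests are placed at random on the vertices of a graph, and each links to everybody who is at least as interesting as all those living closer. We prove Sandberg's conjecture that greedy routing takes $O(\log n)$ steps if both spaces are graphs of bounded doubling dimension. The bound holds with high probability for all pairs at once, and the space of interests only needs to be free of large hubs. Some such condition is necessary: for a suitable metric space of interests, the expected routing time exceeds every power of $\log n$.

## 1. Motivation

A model that is meant to explain why people can forward letters to strangers along short chains should have three features:

- *navigability*: passing a message to the contact closest to the target delivers it in polylogarithmically many steps;
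- *harmonic links*: the probability of a link is inversely proportional to the number of people who live closer;
- *a plausible origin*: the links result from a rule into which this law has not been built.

Kleinberg [4] showed that independent harmonic links make a lattice navigable, and links of this kind have been observed in social data [5]. The third feature is harder to obtain. Clauset and Moore [2] and Sandberg and Clarke [9] proposed rewiring dynamics and supported their navigability by simulations. Chaintreau, Fraigniaud and Lebhar [1] proved navigability for a dynamics in which the links move independently.

Sandberg [8] gave an explanation that needs no dynamics. Every individual has a location and, independently, a position in a space of interests. Looking outwards from home, it befriends each new record holder in terms of shared interests. The $k$th candidate is a record with probability $1/k$, so the harmonic law appears automatically. The result is the *double clustering graph*. Such Pareto frontiers of two distances have recently also been used to build indices for hybrid vector search [12].

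The links of this graph are strongly dependent. For instance, the sender of a message is often very interesting to the recipient, and then suppresses all of the recipient's longer links. Sandberg proved that greedy routing takes $O(\log n)$ expected steps for two *directed* cycles, where the information collected by the route always lies behind it. When the second space is an undirected cycle, he obtained $O(\log^2 n)$ for a modified, half-greedy rule. Draief and Ganesh [3] modify the greedy rule in another model for a similar reason. Sandberg conjectured that greedy routing itself takes $O(\log n)$ expected steps for any two graphs of bounded doubling dimension. To our knowledge, no polylogarithmic bound for greedy routing was available even for two undirected cycles.

We prove the conjecture in a stronger form. Instead of bounding the chance of progress in each step, we control the total amount of information that the route collects. A covering argument shows that this amount is at most proportional to the number of steps. Consequently, only a small fraction of the steps can be disturbed by earlier ones. We also show that, for general interests, the dependence can destroy navigability.

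## 2. Model and results

Let $G$ be a connected graph on a set $X$ of $n\ge2$ *places*, with graph distance $d$ and closed balls $B(x,r)$. We assume that
$$|B(x,2r)|\le c\,|B(x,r)|\qquad\text{for all }x\in X,\ r\ge1. \tag{1}$$
This follows from bounded doubling dimension in the sense of [8]. The degrees of $G$ may be unbounded.

Let $Y$ be a set of $n$ *individuals* with a dissimilarity $\rho:Y\times Y\to\mathbb R$, and let $\pi:X\to Y$ be a uniformly random bijection. For $z\ne x$, we draw an *arrow* $x\to z$ unless some $w\notin\{x,z\}$ satisfies
$$d(x,w)<d(x,z)\quad\text{and}\quad\rho(\pi(x),\pi(w))<\rho(\pi(x),\pi(z)).$$
In particular, $x$ has an arrow to each of its neighbors in $G$.

Given a target $t$, the place $x\ne t$ orders all places by their distance to $t$, breaking ties in a fixed way. We call this the *routing order*. The greedy route follows the arrow from $x$ whose endpoint comes first. Each step reduces the distance to $t$, and $T(x,t)$ denotes the number of steps from $x$ to $t$.

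### 2.1. Interests without large hubs

In the terminology of [7], a hub is a point that appears in unusually many nearest-neighbor lists. We say that $(Y,\rho)$ has *hubness at most $\kappa\ge1$* if, for every $1\le k<n$, there are $k$-element sets $L_k(p)\subset Y\setminus\{p\}$ such that

- if $q\in L_k(p)$, $q'\neq p$ and $\rho(p,q')<\rho(p,q)$, then $q'\in L_k(p)$;
- every $q\in Y$ belongs to $L_k(p)$ for at most $\kappa k$ individuals $p$.

Neither symmetry nor the triangle inequality is required.

**Theorem 1 (Logarithmic routing).** *For all $c,\kappa,K\ge1$, there is a constant $C_*$ with the following property. If $G$ satisfies (1) and $(Y,\rho)$ has hubness at most $\kappa$, then*
$$\mathbb P\Big(\max_{x,t\in X}T(x,t)>C_*\log n\Big)\le n^{-K}.$$

**Lemma 2 (Examples).** *The distance of a connected graph satisfying (1) has hubness at most $(c+1)^2$. The hubness of a finite subset of a Euclidean space is bounded in terms of the dimension.*

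Since $T(x,t)\le n$, these two statements settle the conjecture.

**Corollary 3 (Sandberg's conjecture).** *In the double clustering graph of two connected graphs on $n$ vertices that satisfy (1), we have $\mathbb E[\max_{x,t}T(x,t)]=O(\log n)$, with a constant depending only on $c$.*

The definition of the arrows is symmetric in the two graphs, so the corollary applies to routing in either distance.

### 2.2. General interests

If $\rho$ has no ties, then exchangeability gives
$$\mathbb P(x\to z)=\frac1{1+\#\{w\ne x:\ d(x,w)<d(x,z)\}},$$
whatever the space $Y$. One might therefore hope to drop the assumption on hubs. This is not possible.

**Theorem 4 (Slow routing).** *Let $G$ be the path on $\{1,\dots,n\}$. There is $c_1>0$ such that, for all large $n$, some metric space $(Y,\rho)$ without ties satisfies*
$$\mathbb P\Big(T(\lfloor n/2\rfloor,n)\ge\exp\big(c_1(\log n)^{1/3}\big)\Big)\ge10^{-5}.$$

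### 2.3. Organization

Section 3 introduces an exploration of the route and bounds its size. Section 4 proves Theorem 1 and Lemma 2, and Section 5 proves Theorem 4.

## 3. Exploring the route

Fix a target $t$, a start $x_0$ and an integer $r\ge1$. Let $x_0,x_1,\dots$ be the greedy route, and put $D_i=d(x_i,t)$ and $v_i=(x_i,\pi(x_i))$. *Step $i$* leads from $x_i$ to $x_{i+1}$. We set
$$u=(K+3)\log n,\qquad m=\lceil Mu\rceil,$$
where the constant $M\ge1$ is chosen later. Throughout, $n$ is large in terms of all constants, and $C$ denotes constants that depend only on $c$.

### 3.1. Queries and reveals

We call $(z,q)\in X\times Y$ a *cell*, lying in *row* $z$ and *column* $q$. Rows and columns are *lines*. A cell with $\pi(z)=q$ is a *point*. We learn about $\pi$ through two operations.

- A *query* asks whether a cell is a point. If it is, the query is a *hit*.
- A *reveal* returns the point in a given line.

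A point is *found* once it has been hit or revealed. From then on its two lines are *dead*, and all other lines are *alive*. A cell is *open* if both its lines are alive and it has not been queried. Only open cells are queried, since the status of the others is known. We write $\alpha_z$ and $\alpha_q$ for the current numbers of open cells in row $z$ and column $q$.

We begin by revealing row $x_0$. Afterwards, whenever a live line has fewer than $n^{9/10}$ open cells, we reveal it before making another query. There are no other reveals.

To *search* a list of cells means to go through it in order, querying the open cells, until we reach a point. A search identifies the first point in the list, if there is one, and makes at most one hit.

### 3.2. One step

Suppose that $v_i=(x,p)$ has been found, and put $D=D_i$. The *progress* of a place $z$ is $D-d(z,t)$. Arrows longer than $2D$ have negative progress and can be ignored.

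Split $Y\setminus\{p\}$ into *classes* on which $\rho(p,\cdot)$ is constant, in increasing order. The *radius* of a class $\mathcal C$ is
$$\ell=\min\big(\{2D\}\cup\{d(x,z):\ \pi(z)\text{ lies in an earlier class}\}\big).$$
The points in $B(x,\ell)\times\mathcal C$ correspond exactly to the arrows from $x$ into $\mathcal C$ of length at most $2D$. Let $g$ be the largest progress of an arrow from $x$ into an earlier class, with $g=0$ if none has positive progress.

We process the classes in order as long as $\ell\ge\max\{g,8\}$. Put $a=\lfloor\ell/8\rfloor$, choose $y$ on a shortest path from $x$ to $t$ with $d(x,y)=2a$, and let
$$F=B(y,a),\qquad I=\{z\in B(x,\ell):\ z\text{ has progress at least }g+\ell/32\}.$$
Note that
$$\text{every }z\in F\text{ has }d(x,z)\le\ell/2\text{ and progress at least }\ell/16. \tag{2}$$
The class $\mathcal C$ is processed as follows.

1. Search $(F\cup I)\times\mathcal C$.
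2. If this set contains no point, then *sweep* the class: query all open cells of $B(x,\ell)\times\mathcal C$.
3. Otherwise, the class is *triggered*. Search $B(x,\ell)\times\mathcal C$ twice, once in routing order and once by increasing distance from $x$.

Either way, we find the best relevant arrow into $\mathcal C$ and learn the next values of $\ell$ and $g$.

If this loop ends with $8\le\ell<g$, then no remaining arrow can compete with the best one found. If it ends with $\ell<8$, then all remaining arrows have length at most $7$, and we make seven more searches. For $1\le j\le6$, we search $(B(x,j)\setminus\{x\})\times(Y\setminus\{p\})$ by increasing $\rho(p,\cdot)$. This gives the least dissimilarity $\mu_j$ within distance $j$. With $\mu_0=\infty$, we then search, in routing order, the cells $(z,q)$ with $q\neq p$, $1\le d(x,z)\le7$ and $\rho(p,q)\le\mu_{d(x,z)-1}$.

In all cases, $v_{i+1}$ has now been found and identified. Moreover, every hit corresponds to an arrow from $x_i$. Hence,
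$$\text{every hit in steps }0,\dots,i\text{ lies at distance at least }D_{i+1}\text{ from }t. \tag{3}$$

### 3.3. Size of the exploration

Let $Q$, $N$ and $R$ count the queries, hits and reveals, so that $W=N+R$ points have been found. We halt as soon as $m$ steps are complete, the route has entered $B(t,r)$, $W\ge\log^2n$, or $Q\ge n\log^2n$.

The *hazard* of a query is its conditional probability of being a hit, given the past. Consider a set $\mathcal A$ of queries, where membership is decided before the answer is known. Let $N(\mathcal A)$ be its number of hits and $\Lambda(\mathcal A)$ the sum of its hazards, and write $\Lambda$ for the sum of all hazards. The processes $\exp(N(\mathcal A)-(e-1)\Lambda(\mathcal A))$ and $\exp((1-e^{-1})\Lambda(\mathcal A)-N(\mathcal A))$ are supermartingales. Therefore, each of the inequalities
$$N(\mathcal A)\le2\Lambda(\mathcal A)+u,\qquad\Lambda(\mathcal A)\le2N(\mathcal A)+2u \tag{4}$$
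holds at the halting time with probability at least $1-e^{-u}$.

**Lemma 5 (Size of the exploration).** *There is $C_0=C_0(c)\ge1$ such that, with probability at least $1-3e^{-u}$,*
$$R\le\log n\qquad\text{and}\qquad\max\{Q/n,\,W,\,\Lambda\}\le C_0m.$$

On this event, the last two halting conditions are never met. The proof has one probabilistic and one geometric ingredient.

**Lemma 6 (Hazards).**

1. *The hazard of a query at $(z,q)$ lies between $n/(2\alpha_z\alpha_q)$ and $2n/(\alpha_z\alpha_q)$. In particular, it is at least $1/(2n)$.*
2. *For $n^{-1/10}\le\eta\le1/2$, at most $6\Lambda/\log(1/\eta)$ lines are ever alive with fewer than $\eta n$ open cells.*

**Lemma 7 (Searches pay for sweeps).** *The searches of one step make at most $4000$ hits. If $Q_{\mathsf s}$ counts the queries made in searches, then $Q\le C(Q_{\mathsf s}+nR)$.*

We first combine the two lemmas and prove them afterwards.

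*Proof of Lemma 5.* We use (4) three times. First, the searches make at most $4000m$ hits, so $Q_{\mathsf s}\le2n(8000m+2u)$. Lemma 7 gives $Q\le Cn(m+R)$.

Second, queries with $\alpha_z,\alpha_q\ge n/2$ have hazard at most $8/n$, so they produce at most $16Q/n+u$ hits. A live line with fewer than $n/2$ open cells contains at least $n/2-W\ge n/3$ queried cells. There are at most $6Q/n$ such lines, each containing at most one hit. Thus $N\le C(m+R)$.

Third, $\Lambda\le2N+2u\le C(m+R)$. Part 2 of Lemma 6 with $\eta=n^{-1/10}$ now yields
$$R\le1+\frac{60\Lambda}{\log n}\le1+\frac{C(m+R)}{\log n}.$$
As $m=O(\log n)$, we get $R\le\log n\le m$ for large $n$, and the other bounds follow. ∎

*Proof of Lemma 6.* **Part 1.** We use a switching argument in the style of [6]. Given the past, $\pi$ is uniform on the set $\mathcal P$ of bijections from live rows to live columns that use only open cells. Let $\mathcal P_0$ consist of those that send $z$ to $q$.

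For $\sigma\in\mathcal P_0$, choose distinct live rows $y,y'\ne z$ such that $(z,\sigma(y))$, $(y',q)$ and $(y,\sigma(y'))$ are open. Exchanging the points in rows $z,y,y'$ for these three cells gives some $\sigma'\in\mathcal P\setminus\mathcal P_0$. We call this a switching. Since $\alpha_z\alpha_q\ge n^{9/5}$, the number of switchings from $\sigma$ lies between
$$(\alpha_z-1)(\alpha_q-1)-n-n\log^2n=(1-o(1))\alpha_z\alpha_q$$
and $\alpha_z\alpha_q$. Conversely, $\sigma'$ determines $y'=\sigma'^{-1}(q)$, so at most $n$ switchings lead to $\sigma'$. This proves the upper bound. In particular, each open cell is a point with conditional probability at most $2n^{-4/5}$.

Call a line *loaded* if more than $\sqrt n$ of its cells have been queried. At most $2\sqrt n\log^2n$ lines are loaded. By the upper bound, a fraction $1-o(1)$ of all $\sigma'\in\mathcal P$ lie outside $\mathcal P_0$ and have neither column $\sigma'(z)$ nor row $y'=\sigma'^{-1}(q)$ loaded. For such $\sigma'$, there are $(1-o(1))n$ live rows $y\notin\{z,y'\}$ for which $(y,\sigma'(z))$ and $(y',\sigma'(y))$ are open. Each of them gives a switching that leads to $\sigma'$. Hence $|\mathcal P_0|\alpha_z\alpha_q\ge(1-o(1))n|\mathcal P|$, which proves the lower bound.

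**Part 2.** The number of open cells in a live line drops from $j$ to $j-1$ in two ways. One is a query in the line, whose hazard is at least $1/(2j)$. The other is the death of a crossing line, which happens at most $W$ times. So, before the number falls below $\eta n$, the queries in the line accumulate a hazard of at least
$$\sum_{\eta n\le j\le n}\frac1{2j}-\frac W{2\eta n}\ge\frac13\log(1/\eta).$$
Each query belongs to two lines, and the claim follows. ∎

*Proof of Lemma 7.* Let $\ell_*$ be the radius of the first triggered class in a step. After this class, $\ell_*/32\le g\le\ell_*$, so all later processed classes have radius in $[\ell_*/32,\ell_*]$. By (2), each triggered class either at least halves the radius or increases $g$ by at least $\ell_*/1024$. Thus at most $6+1024$ classes are triggered. Each contributes three searches, and the search in a swept class makes no hit. With the seven final searches, this proves the first claim.

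For the second claim, fix a column $q$ and consider the sweeps that query a cell in it. Each step contains at most one of them. We denote the data of the sweep in step $i$ by $\ell_i$, $F_i$ and $I_i$.

The search preceding this sweep has passed over $F_i\times\{q\}$, while column $q$ was alive. No row $z\in F_i$ had died through a hit by then. Indeed, (3) excludes a hit in an earlier step. A hit in an earlier class of step $i$ would contradict $d(x_i,z)\le\ell_i/2$, and a hit in the present class would have triggered it. So every $z\in F_i$ satisfies one of the following:

- the point in row $z$ was revealed;
- $(z,q)$ was queried in a search;
- $(z,q)$ was queried in the sweep of an earlier step.

Call the sweep *clean* if the last case occurs for no $z\in F_i$.

Suppose that it is not clean, so that some $z\in F_i$ was queried in the sweep of step $j<i$. Then $z\in B(x_j,\ell_j)\setminus I_j$, because no cell of $I_j\times\{q\}$ was still open during that sweep. The value of $g$ at that time was at most $D_j-D_i$. Together with (2), this gives
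$$D_j-D_i+\ell_i/16\le D_j-d(z,t)<D_j-D_i+\ell_j/32.$$
Hence $\ell_j>2\ell_i$. Since also $d(x_i,x_j)\le\ell_i+\ell_j$, we obtain $B(x_i,3\ell_i)\subset B(x_j,3\ell_j)$. By iteration, the ball of every sweep is contained in $B(x_j,3\ell_j)$ for some clean sweep $j$.

By the Vitali covering lemma, we can select clean sweeps such that the balls $B(x_j,3\ell_j)$ are disjoint and the balls $B(x_j,9\ell_j)$ cover all rows swept in column $q$. The selected sets $F_j$ are then disjoint, and (1) gives $|B(x_j,9\ell_j)|\le c^8|F_j|$. Consequently,
$$\#\{\text{sweep queries in column }q\}\le c^8\big(\#\{\text{search queries in column }q\}+R\big).$$
Summing over $q$ completes the proof. ∎

## 4. Routing times – Upper bound

We cut the route into a bounded number of pieces, each staying in a region with few places. For integers $r<s$, put
$$\Sigma(r,s)=\{z:\ (1-9\gamma)r\le d(z,t)\le s\},$$
where $\gamma$ is a small constant.

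**Lemma 8 (Crossing a small region).** *There is $\delta=\delta(c,\kappa)>0$ such that for every $\gamma\in(0,1/200]$ one can choose $M$ with the following property. If $1/\gamma\le r<s=d(x_0,t)$ and $|\Sigma(r,s)|\le\delta n$, then the route enters $B(t,r)$ within $m$ steps with probability at least $1-5e^{-u}$.*

We also need annular decay, a known property of geodesic doubling spaces (see [11]). We include its short proof below.

**Lemma 9 (Thin annuli).** *For every $\delta>0$, there is $\gamma=\gamma(c,\delta)\in(0,1/200]$ such that, for all $t$ and all integers $r\ge1/\gamma$,*
$$\#\{z:\ (1-11\gamma)r\le d(z,t)\le r\}\le\delta n/2.$$

These two lemmas give the main result.

*Proof of Theorem 1.* Take $\delta$ from Lemma 8, then $\gamma$ from Lemma 9, and then $M$ from Lemma 8. Put $r_0=\lceil1/\gamma\rceil$.

For $s>r_0$, let $r(s)$ be the least integer $r\ge r_0$ with $|\Sigma(r,s)|\le\delta n$. Lemma 9 shows that $r(s)\le s-1$. If $r(s)>r_0$, then $|\Sigma(r(s)-1,s)|>\delta n$. By Lemma 9, at most $\delta n/2$ of these places lie in $B(t,r(s))$. Hence,
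$$\#\{z:\ r(s)<d(z,t)\le s\}>\delta n/2. \tag{5}$$

With probability at least $1-5n^2e^{-u}\ge1-n^{-K}$, the conclusion of Lemma 8 with $r=r(d(x_0,t))$ holds for all pairs with $d(x_0,t)>r_0$. On this event, we apply it repeatedly along any route. The successive shells in (5) are disjoint, so the route enters $B(t,r_0)$ after at most $2/\delta+1$ applications. Therefore, $T(x,t)\le(2/\delta+1)m+r_0$. Small values of $n$ are covered by enlarging $C_*$. ∎

### 4.1. Proof of Lemma 8

The idea is to attach to each visited point a rectangle of cells that would give a long step. If many steps are short, then many almost disjoint rectangles are queried with too few hits.

With $C_0$ from Lemma 5, choose $\eta,\varepsilon\in(0,1/2)$ and $\delta$, in this order, such that
$$\frac{6C_0}{\log(1/\eta)}\le\frac1{24},\qquad\frac{24c^8\kappa C_0\,\varepsilon}{\eta^2}\le\frac1{24},\qquad\delta=\frac\varepsilon{16C_0}. \tag{6}$$

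Let $\Omega=\{x:\ r<d(x,t)\le s\}$. For $x\in\Omega$ and $D=d(x,t)$, put $b(x)=\lceil2\gamma D\rceil\le3\gamma D$. Let $V(x)$ be the ball of radius $b(x)$ around a place at distance $2b(x)$ from $x$ on a shortest path to $t$. Every $z\in V(x)$ satisfies
$$d(x,z)\le3b(x)\qquad\text{and}\qquad(1-9\gamma)D\le d(z,t)\le(1-2\gamma)D. \tag{7}$$
In particular, $V(x)\subset\Sigma(r,s)$, so that $k(x)=\lfloor\varepsilon n/|V(x)|\rfloor\ge1$. For a cell $v=(x,p)$ with $x\in\Omega$, define
$$\mathsf{Rec}(v)=V(x)\times L_{k(x)}(p),\qquad\text{so that}\qquad\varepsilon n/2\le|\mathsf{Rec}(v)|\le\varepsilon n.$$
We say that $v$ *sees* $(z,q)$ if $d(x,z)\le16b(x)$ and $q\in L_{k(x)}(p)$. Thus $v$ sees every cell of $\mathsf{Rec}(v)$. Cells with $x\notin\Omega$ see nothing and have an empty rectangle.

The next lemma is the only place where hubness is used. Its proof is given in Section 4.2.

**Lemma 10 (Few interactions).** *Every cell sees at most $c^8\kappa\varepsilon n$ cells and is seen by at most $c^8\kappa\varepsilon n$ cells.*

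*Proof of Lemma 8.* We work on the event of Lemma 5 and use (4) twice more, at a total cost of $5e^{-u}$. Suppose that $x_0,\dots,x_m$ all lie in $\Omega$. We show that this is impossible if $M$ is large.

**Step 1: dangerous hits are rare.** At a given time, call a cell $v$ *dangerous* if it sees a found point, if it is seen by a found point, or if
$$\sum_{w\text{ found}}|\mathsf{Rec}(v)\cap\mathsf{Rec}(w)|>\varepsilon n/4.$$
By Lemma 10, each $w$ satisfies $\sum_v|\mathsf{Rec}(v)\cap\mathsf{Rec}(w)|\le c^8\kappa(\varepsilon n)^2$. Hence at most $6c^8\kappa\varepsilon nW$ cells are ever dangerous.

Let $H$ count the hits in cells that are dangerous when queried. Queries with $\alpha_z,\alpha_q\ge\eta n$ have hazard at most $2/(\eta^2n)$, and we apply (4) to the dangerous ones among them. Part 2 of Lemma 6 bounds the number of all other hits. By (6),
$$H\le\frac{24c^8\kappa\varepsilon}{\eta^2}W+u+\frac{6\Lambda}{\log(1/\eta)}\le\frac m{12}+u. \tag{8}$$

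Call a found point *regular* if it was neither revealed nor hit while dangerous. At most $R+H$ found points are irregular. If $v_i$ is regular, then it was hit during step $i-1$, by (3) and the strict monotonicity of the $D_j$.

**Step 2: most slow steps are unobstructed.** Call step $i$ *slow* if $D_{i+1}>(1-\gamma)D_i$. At most $\gamma^{-1}\log n+1$ steps are not slow. We claim that
$$\text{in a slow step }i,\text{ every class of radius at least }16b(x_i)\text{ is swept.} \tag{9}$$
Indeed, $16b(x_i)\ge\max\{32\gamma D_i,8\}$ and $g<\gamma D_i$, so the class is processed. If it were triggered, there would be an arrow with progress at least $\ell/32\ge\gamma D_i$. Note also that $16b(x_i)\le2D_i$.

Suppose that step $i$ is slow, that $v_i=(x_i,p)$ is regular, and that $v_i$ sees a point. Among the points it sees, choose $w=(z,q)$ with $\rho(p,q)$ minimal. All individuals in classes before that of $q$ belong to $L_{k(x_i)}(p)$. By minimality, none of them lives within distance $16b(x_i)$ of $x_i$. So the class of $q$ is swept by (9), and $w$ is found by the end of step $i$.

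Since $v_i$ is regular, $w$ was found after $v_i$. Thus $w$ is irregular and was found during step $i-1$ or step $i$. Each $w$ arises in this way for at most two indices $i$.

Let $\mathcal G$ be the set of slow steps $i<m$ for which $v_i$ is regular and sees no point. We have shown that
$$m\le|\mathcal G|+3(R+H)+\gamma^{-1}\log n+1. \tag{10}$$

**Step 3: unobstructed slow steps are rare.** For $i\in\mathcal G$, the points $v_0,\dots,v_{i-1}$ were found before $v_i$. By regularity, at least $\varepsilon n/4$ cells of $\mathsf{Rec}(v_i)$ lie outside their rectangles. Hence,
$$U=\bigcup_{i\in\mathcal G}\mathsf{Rec}(v_i)\qquad\text{satisfies}\qquad|U|\ge\varepsilon n|\mathcal G|/4.$$

Let $i\in\mathcal G$ and $(z,q)\in\mathsf{Rec}(v_i)$. Since $v_i$ sees no point, the class of $q$ is swept by (9). So $(z,q)$ has been queried by the end of step $i$, unless one of its lines has died by then. By (3) and (7), row $z$ can have died only through a reveal. Revealed points account for at most $nR$ cells of $U$ through their rows. All rows of $U$ lie in $\Sigma(r,s)$, so dead columns account for at most $\delta nW$ cells.

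Let $\beta$ be the minimum of $s$ and the distances to $t$ of all hits so far. Call a query at $(z,q)$ *decisive* if $d(z,t)\le(1-\gamma)\beta$. Each decisive hit shrinks $\beta$ by a factor $1-\gamma$, so there are at most $\gamma^{-1}\log n+1$ of them. By (4) and Lemma 6, there are at most $4n(\gamma^{-1}\log n+1+u)$ decisive queries.

Until the end of a slow step $i$, we have $\beta\ge D_{i+1}>(1-\gamma)D_i$. By (7), every query in $\mathsf{Rec}(v_i)$ up to that time is decisive. Altogether,
$$\frac{\varepsilon|\mathcal G|}4\le4(\gamma^{-1}\log n+1+u)+R+\delta W.$$
Since $4\delta W/\varepsilon\le m/4$ and $R\le\log n$, we get $|\mathcal G|\le m/4+O(u)$.

Inserting this and (8) into (10) gives $m\le m/2+C_1u$, where $C_1$ depends only on $\varepsilon$ and $\gamma$. This is a contradiction for $M>2C_1$. ∎

### 4.2. Geometric lemmas

*Proof of Lemma 10.* By (1), we have $|B(x,16b(x))|\le c^5|V(x)|$. So a cell sees at most $c^5\varepsilon n$ cells.

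For the converse, fix $(z,q)$ and let $E$ be the set of $x\in\Omega$ with $d(x,z)\le16b(x)$. Choose $x_*\in E$ with $b_*=b(x_*)$ maximal. Then $E\subset B(x_*,32b_*)$. Every $x\in E$ satisfies $d(x,t)\ge(1-96\gamma)d(x_*,t)\ge d(x_*,t)/2$, and therefore $b(x)\ge b_*/3$. It follows that $B(x_*,32b_*)$ lies within distance $194b(x)$ of the center of $V(x)$. Thus $|E|\le c^8|V(x)|$. By the hubness bound, the number of cells that see $(z,q)$ is at most
$$\sum_{x\in E}\kappa k(x)\le\sum_{x\in E}\frac{\kappa\varepsilon n}{|V(x)|}\le c^8\kappa\varepsilon n.\qquad∎$$

*Proof of Lemma 9.* For an integer $h\ge1$, let $A(h)$ count the places with $r-h<d(z,t)\le r$. Suppose that $2h\le r$. Move each such place along a shortest path towards $t$ until it is at distance $r-2h$ from $t$. Among the balls of radius $h$ around the resulting places, choose a maximal disjoint family.

These balls lie in $\{z:\ r-4h<d(z,t)\le r-h\}$, and the concentric balls of radius $4h$ cover the original annulus. Thus $A(h)\le c^2(A(4h)-A(h))$. Iterating gives $A(h)\le(1+c^{-2})^{-j}n$ whenever $4^jh\le r$. Now take $h=\lfloor11\gamma r\rfloor+1\le12\gamma r$ and choose $\gamma$ small. ∎

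*Proof of Lemma 2.* Consider a graph satisfying (1) and fix $k$.

Let each vertex $p$ of degree at least $k$ send weight $k/\deg(p)$ to each of its neighbors. Adjacent vertices satisfy $\deg(q)\le2c\deg(p)$, so every vertex receives weight at most $2ck$. By integrality of network flows, each such $p$ can choose $k$ neighbors as $L_k(p)$ so that every vertex is chosen at most $\lceil2ck\rceil$ times.

For the other vertices $p$, take any $k$ nearest vertices. Given $q$, let $p$ be the farthest such vertex with $q\in L_k(p)$, and put $j=\rho(p,q)$. The ball of radius $\max\{j-1,1\}$ around $p$ has at most $k$ elements. Hence $|B(q,j)|\le|B(p,2j)|\le c^2k$, and $q$ lies in at most $c^2k$ of these lists. The two contributions sum to at most $(c+1)^2k$.

The Euclidean case is Stone's cone argument [10]. Cover the space by finitely many cones with apex $q$ and angular diameter less than $\pi/3$. In one cone, consider the points $p$ with $q\in L_k(p)$. The farthest of them is strictly closer to each of the others than to $q$. So its list contains all the others as well as $q$, and there are at most $k$ such points. ∎

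## 5. Routing times – Lower bound

To prove Theorem 4, we build a space in which each individual on the route is most interested in a recently visited one. That individual lives nearby and blocks all longer arrows.

### 5.1. Construction

For a small constant $c_2>0$, put
$$h=\lfloor c_2(\log n)^{1/3}\rfloor,\qquad S=2^{4h},\qquad J=S^{7h+2}.$$
Let $\mathcal T_0$ be a path on two vertices, rooted at one end. To obtain $\mathcal T_{j+1}$, take a path on six vertices, rooted at one end, and attach two copies of $\mathcal T_j$ to the other end.

Add a new root $\tau_0$ above $\mathcal T_h$, and list the vertices in depth-first order as $\tau_0,\dots,\tau_\nu$. Then $\nu=8\cdot2^h-6$, and all depths are at most $7h$. We write $\tau_{i^-}$ for the parent of $\tau_i$.

An individual of *type $i$* is a labeling, by elements of $\{1,\dots,J\}$, of the vertices other than $\tau_0$ on the path from $\tau_0$ to $\tau_i$. Its *depth* is that of $\tau_i$. There is a single individual $o$ of type $0$. For $p$ of type $i$, we define:

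- if $i\ge1$, the *parent* of $p$ is its restriction of type $i^-$;
- if $i<\nu$, the *successors* of $p$ are the $J$ individuals of type $i+1$ whose parent is $p$ or a restriction of $p$, numbered by their last label.

There are at most $(\nu+1)J^{7h}=\exp(O(h^3))\le\sqrt n$ individuals with a type. We add *dummies* to reach $n$ individuals.

Assign a value to each unordered pair as follows:

- $p$ and its $j$th successor have value $\operatorname{depth}(p)+j/(2J)$;
- $p$ and its parent have value $\operatorname{depth}(p)-1/4$, unless $p$ is a successor of its parent;
- a dummy and $o$ have value $7h+2$;
- all other pairs have value $7h+3$.

Perturb the values slightly to remove ties, and map them increasingly into $[1,2]$. This defines a metric $\rho$.

Every dummy ranks $o$ first, and $o$ ranks its successors first, in order. Every $p$ of type $i\ge1$ ranks its parent first and its successors next, in order. To see this, note that the values of $p$ with its parent, its successors and its remaining children are increasing in this order. The only other competitors are individuals that have $p$ as a successor but are not its parent. They exist only if $\tau_i$ is a second child. In that case they have type $i-1$, which is strictly deeper than $p$, so their value exceeds $\operatorname{depth}(p)+1$.

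### 5.2. Analysis of the route

We condition on the following event, which has probability $(1-o(1))10^{-4}$:

- the start $\lfloor n/2\rfloor$ holds a dummy;
- $o$ lives between $n/100$ and $n/50$ to the right of the start;
- the first successor of $o$ lives between $n/100$ and $n/50$ to the right of $o$.

A top-ranked individual blocks all longer arrows, so the route first visits these two individuals. Denote them by $p_0,p_1$ and their places by $y_0,y_1$.

Suppose that the route has visited $p_0,\dots,p_i$, each a successor of the previous one, at places $y_0<\dots<y_i$, where $1\le i<\nu$. The parent of $p_i$ is $p_{i^-}$, so all arrows from $y_i$ have length at most
$$r_i=y_i-y_{i^-}.$$
We now expose the places of the successors of $p_i$, none of which has been exposed before. In total, only $O(\nu J)=n^{o(1)}$ places are exposed. Up to an event of probability $o(1)$, we may therefore treat them as independent and uniform.

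Call stage $i$ *good* if some successor lives within distance $r_i/S$ of $y_i$ and some successor more than $r_i/S$ to the right of $y_i$ receives an arrow. In that case, all arrows longer than $r_i/S$ to the right lead to successors. Hence the route moves to a successor $p_{i+1}$, by a step $\Delta_i\in(r_i/S,r_i]$.

We stop at the first stage that is not good, or once $\Delta_1+\dots+\Delta_i>n/5$. All undefined $\Delta_j$, including $\Delta_\nu$, are set to zero. For all $i\geq2$, we extend the definition of $r_i$ by $r_i=\sum_{i^-\le j<i}\Delta_j$.

Before stopping, $[y_i-r_i,y_i+r_i]\subset[1,n]$. Moreover, $r_i\ge\Delta_{i^-}>r_{i^-}/S$ for $i\ge2$, so that $r_i\ge S^{-7h}n/100$.

**Lemma 11 (One stage).** *Given the past, each stage before stopping fails to be good with probability $o(2^{-h})$, and $\mathbb E[\Delta_i\mid\text{past}]\le3r_i/5$.*

The theorem follows from this lemma by a recursion over the tree.

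*Proof of Theorem 4.* Let $A_i$ be the sum of the $\Delta_j$ over the subtree rooted at $\tau_i$. We prove bounds of the form $\mathbb E[A_i\mid\text{past}]\le fr_i$, where $f$ depends only on the shape of this subtree.

For a leaf, $f=3/5$ works. The first child of $\tau_i$ has $r_{i+1}=\Delta_i$. A second child $\tau_j$ has $r_j=\Delta_i+A_{i+1}$. Hence, if the children admit the constant $f'$, then $\tau_i$ admits
$$f=\tfrac35(1+f')\ \text{ for one child},\qquad f=\tfrac35(1+f')^2\ \text{ for two children}.$$
The tree $\mathcal T_0$ admits $f=2$. If $\mathcal T_j$ admits $f=2$, then the branching vertex of $\mathcal T_{j+1}$ admits $5.4$. The five vertices above it reduce this to $1.5+3.9\cdot(3/5)^5<2$. By induction, $\mathbb E[A_1]\le2\,\mathbb E[r_1]\le n/25$.

Markov's inequality gives $\mathbb P(A_1>n/5)\le1/5$. By Lemma 11, the probability of stopping at a stage that is not good is $o(1)$. So, with conditional probability at least $4/5-o(1)$, the route visits $p_0,\dots,p_\nu$ and takes at least $2^h$ steps. ∎

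*Proof of Lemma 11.* Each successor lies within distance $r_i/S$ of $y_i$ with probability at least $S^{-7h-1}/100$. So one of the $J$ successors does, except with probability at most $e^{-S/100}$.

Extend the list of places to an infinite independent sequence. For $0\le j<4h$, let $Z_j$ be the offset from $y_i$ of its first member within distance $2^{-j}r_i$. Outside the exceptional event just considered, each $Z_j$ belongs to a successor. This successor receives an arrow, since no individual ranked above it lives closer.

Condition on which of $Z_0,\dots,Z_{j-1}$ lie in the outer halves of their intervals, and on the values of those that do. Then $Z_j$ is uniform on its own interval. Hence $Z_j>2^{-j-1}r_i\ge r_i/S$ with conditional probability at least $1/5$. The stage therefore fails to be good with probability at most
$$e^{-S/100}+(4/5)^{4h}=o(2^{-h}).$$

Finally, no arrow to a successor is longer than $|Z_0|$. Thus $\mathbb E[\Delta_i\mid\text{past}]\le(r_i+1)/2\le3r_i/5$. ∎
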